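\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\kk}{\mathsf k}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hM}{\widehat M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Pointwise convergence rates of the Euler--Maruyama scheme\\ for diffusions with critical drift and multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the density of the Euler--Maruyama scheme, with randomized time variable and truncated drift, for a uniformly elliptic stochastic differential equation. The drift and the gradient of the diffusion matrix are small at small scales in a scale invariant Morrey norm. This covers the spaces $L^q-L^\rho$ up to and including the critical line $\frac d\rho+\frac2q=1$. We bound the error by a power of the time-step times a Gaussian density, and show that the power at a given point is half the distance to criticality of the coefficients at that point. For $2<\rho<\infty$, the order is $\frac12(1-\frac d\rho-\frac2q)$ uniformly when this number is positive, $\frac12(1-\frac d\rho)$ uniformly in space at almost every time, and $\frac12$ at almost every point. The last two statements persist on the critical line, with an arbitrarily small loss in the last one. The three exponents are optimal.
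\end{abstract}

\noindent\emph{Keywords:} singular drift, Euler scheme, weak error, parametrix, Morrey spaces.\\
\emph{MSC2020:} 60H35, 60H10, 65C30.

\section{Introduction}

This paper deals with the time discretization of
\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, the coefficients are Borel, and $a=\sigma\sigma^*$ satisfies $\lambda I_d\le a\le\Lambda I_d$ with $0<\lambda\le\Lambda<\infty$. The model case is a drift in $L^q-L^\rho:=L^q([0,T],L^\rho(\R^d))$ with
\[
\alpha:=1-\Big(\frac d\rho+\frac2q\Big)\ge0 .
\]
For $\alpha>0$ and $\rho\ge2$, strong well-posedness is due to Krylov and R\"ockner \cite{KR} when $\sigma=I_d$, and to Zhang \cite{ZX} for Sobolev diffusion coefficients. Weak solutions in the critical case $\alpha=0$ were studied by R\"ockner and Zhao \cite{RZ}. Kinzebulatov \cite{Ki} and Krylov \cite{Kr} treated critical Morrey classes, which contain small multiples of the kernels of size $1/|z|$ met in fluid mechanics and chemotaxis.

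Let $h=T/n$, $t_j=jh$ and $\tau_s=h\lfloor s/h\rfloor$. Let the variables $U_j$ be uniform on $[t_j,t_{j+1}]$, independent of each other and of $W$. The scheme is
\begin{equation}\label{scheme}
dX^h_s=b_h(U_{\lfloor s/h\rfloor},X^h_{\tau_s})\,ds+\sigma(U_{\lfloor s/h\rfloor},X^h_{\tau_s})\,dW_s,\qquad X^h_0=x,
\end{equation}
where $b_h$ is any Borel function such that, for a constant $B$,
\begin{equation}\label{taming}
|b_h|\le B\ \text{ for }s<h,\qquad |b_h|\le|b|\wedge\frac B{\sqrt h}\ \text{ and }\ |b-b_h|\le B\sqrt h\,|b|^2\ \text{ for }s\ge h .
\end{equation}
The main example is the truncation of Jourdain and Menozzi \cite{JM},
\begin{equation}\label{trunc}
b_h(s,z)=\I_{\{s\ge h\}}\Big(1\wedge\frac{B'}{\sqrt h\,|b(s,z)|}\Big)b(s,z),\qquad B'>0 .
\end{equation}
When $b$ is bounded, $b_h=b$ is also allowed. We write $\Gamma^h(t,\cdot)$ for the continuous density of $X^h_t$, $\Gamma(t,\cdot)$ for the density of $X_t$, and $g_c(t,\cdot)$ for the centered Gaussian density with covariance $ctI_d$. In the critical case, $\Gamma$ is the version given by the parametrix series \eqref{series}. Proposition \ref{propdiff} identifies it with the density of the solution.

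For $\sigma=I_d$, $\alpha>0$, $\rho\ge2$ and the truncation \eqref{trunc}, the main theorem of \cite{JM} reads
\begin{equation}\label{JMbound}
|\Gamma^h(t,y)-\Gamma(t,y)|\le Ch^{\frac\alpha2}\big(1+\I_{\{\alpha=1\}}\ln n\big)g_c(t,y-x),\qquad c>1 .
\end{equation}
A version for stable noise is given in \cite{FJM}. The order in \eqref{JMbound} vanishes on the critical line. Better orders are known in integrated norms, for additive noise and $\alpha>0$. Bencheikh and Jourdain \cite{BJ} obtained $\frac12$ in total variation for bounded drifts. Hao, L\^e and Ling \cite{HLL} obtained $\frac12$ in Lebesgue norms when $q=\infty$, for a scheme in which the time variable of the drift is not discretized. Jourdain and Menozzi \cite{JM2} obtained $\frac12-\frac1q$ in Lebesgue norms for \eqref{trunc}, and suggested that \eqref{JMbound} is sharp for their method. With multiplicative noise, L\^e and Ling \cite{LL} proved strong orders arbitrarily close to $\frac12$ when $\alpha>0$, while the pointwise bounds on densities of Konakov and Menozzi \cite{KMe} and Frikha \cite{Fr} concern bounded drifts.

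We keep the pointwise Gaussian form of \eqref{JMbound} and the uniform grid. We show that the exponent $\alpha$ may be replaced by a local one, which only sees the coefficients near $(t,y)$. Elsewhere the coefficients may be critical, and the noise may be multiplicative.

For $\zeta=(s,z)\in\R^{1+d}$ let $\|\zeta\|=|s|^{1/2}\vee|z|$, and let $Q_r(\xi)=\{\zeta:\|\zeta-\xi\|<r\}$. Euclidean balls are denoted by $\mathbb B(z,r)$ and averages by $\fint$. Fix $p\in(1,\infty)$ and $\gamma\in(0,1]$. We assume that there are a Borel function $V:\R^{1+d}\to[0,\infty]$ and constants $N\ge0$ and $r_0,\delta>0$ with the following properties.
\begin{itemize}
\item[\bf(A1)] For all $(s,z)\in[0,T]\times\R^d$ and $r>0$,
\[
|b(s,z)|\le V(s,z),\qquad \fint_{\mathbb B(z,r)}|a(s,w)-a(s,z)|\,dw\le rV(s,z)+Nr^\gamma .
\]
\item[\bf(A2)] For all $\xi\in\R^{1+d}$ and $r\le r_0$, $\quad[V]_{r,\xi}:=\big(\fint_{Q_r(\xi)}V^p\big)^{1/p}\le\delta/r$.
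\end{itemize}
Thus $a$ may be the sum of a Sobolev part and a H\"older part in space, and no regularity in time is required. We say that $\xi$ \emph{has gap} $\beta\in(0,1]$ with constant $L$ if
\[
[V]_{r,\xi}\le Lr^{\beta-1}\qquad\text{for all }r\le r_0 .
\]
The maximal function $M(\xi)=\sup_{r>0}[V]_{r,\xi}$ is finite almost everywhere, so almost every point has gap $1$.

\begin{thm}[Local convergence rate for the densities]\label{main}
Let $\gamma<p-1$ and $c>\Lambda$. There is $\delta_0=\delta_0(d,p,\gamma,c,\lambda,\Lambda,B)\in(0,1]$ such that the following holds under {\rm(A1)} and {\rm(A2)} with $\delta\le\delta_0$. If $\gamma=1$, assume in addition that $(0,x)$ has some gap $\gamma_0>0$.
\begin{itemize}
\item[\rm(a)] If $h\le t\le T$ and $M(t,y)<\infty$, then
\[
|\Gamma^h(\tau_t,y)-\Gamma(t,y)|\le C\Big(\frac ht\Big)^{\frac\gamma2}\big(1+\sqrt t\,M(t,y)\big)^{p-1}g_c(t,y-x).
\]
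\item[\rm(b)] If $h\le t\le T$ and $(t,y)$ has gap $\gamma$, then
\[
|\Gamma^h(\tau_t,y)-\Gamma(t,y)|\le C\Big(\frac ht\Big)^{\frac\gamma2}g_c(t,y-x).
\]
\item[\rm(c)] If all points have gap $\gamma$ with the same constant, then for all $t\in(0,T]$ and $y\in\R^d$,
\[
|\Gamma^h(t,y)-\Gamma(t,y)|\le C\Big(h^{\frac\gamma2}+\I_{\{a\text{ is not constant}\}}\Big(1\wedge\frac ht\Big)\Big)g_c(t,y-x).
\]
\end{itemize}
The constant $C$ only depends on the parameters of $\delta_0$, on $T,N,r_0$, and on the gaps and gap constants that are assumed.
\end{thm}

\begin{cor}[Rates for $L^q-L^\rho$ coefficients]\label{cor}
Let $b,\nabla_za\in L^q-L^\rho$ with $\rho>1$ and $\alpha\ge0$. If $\rho=d$, assume that $b,\nabla_za\in C([0,T],L^d)$. Let $c>\Lambda$.
\begin{itemize}
\item[\rm(i)] If $\alpha>0$, the bound in Theorem \ref{main}{\rm(c)} holds with $\gamma=\alpha$, uniformly in $x$.
\item[\rm(ii)] If $d<\rho<\infty$, then for almost every $t$ there is $C_t<\infty$ such that, for all $x,y$ and $h\le t$,
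\[
|\Gamma^h(\tau_t,y)-\Gamma(t,y)|\le C_t\,h^{\frac12(1-\frac d\rho)}g_c(t,y-x).
\]
\item[\rm(iii)] For every $x$ and every $\gamma<1\wedge(\rho-1)$, the bound in Theorem \ref{main}{\rm(a)} holds. In particular the error is $O(h^{\gamma/2})$ at almost every $(t,y)$. One can take $\gamma=1$ for every $x$ if $\rho>2$ and $\alpha>0$. One can take $\gamma=1$ for almost every $x$ if $\rho=d\ge3$ and the coefficients do not depend on time.
\end{itemize}
\end{cor}

These exponents cannot be improved, even for additive noise.

\begin{thm}[Lower bounds]\label{lower}
Let $\sigma=I_d$ and $x=0$, and let $b_h$ be given by \eqref{trunc}.
\begin{itemize}
\item[\rm(i)] Let $\gamma\in(0,1]$, $\nu\in[0,1-\gamma]$, $R=2(d+1)T$ and
\[
b(s,z)=-\kappa\,(T-s)^{-\nu/2}|z|^{\gamma+\nu-2}z\,e^{-|z|^2/(2R)} .
\]
For $\kappa>0$ small enough, $\Gamma(t,0)-\Gamma^h(\tau_t,0)\asymp h^{\gamma/2}$ as $h\to0$. This holds for $t=T$, and for every $t\in(0,T]$ when $\nu=0$.
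\item[\rm(ii)] There is a continuous time-homogeneous drift in $L^1\cap L^\infty$ such that, for almost every $y$ and every $\theta>1$, $\limsup_{h\to0}h^{-\theta/2}|\Gamma^h(T,y)-\Gamma(T,y)|=\infty$.
\item[\rm(iii)] For $d=1$, there is a drift $b\in L^3-L^3$, bounded outside every neighbourhood of $(0,0)$, such that for each $c>1$,
\[
\liminf_{h\to0}\frac1{\sqrt h\,\ln(1/h)}\sup_y\frac{|\Gamma^h(T,y)-\Gamma(T,y)|}{g_c(T,y)}>0 .
\]
\end{itemize}
\end{thm}

\begin{remark}[About optimality]
If $0\le\alpha<\gamma\le1$ and $\nu=\frac{1-\gamma}{1-\alpha}\frac2q$, the drift in (i) belongs to $L^q-L^\rho$. If $\nu=0$ and $\gamma>1-\frac d\rho$, it belongs to $L^\infty-L^\rho$. For $\gamma=1$ it is bounded. Together with (ii), this shows that the three exponents of Corollary \ref{cor} are optimal. In (iii) one has $\alpha=0$, and all the points $(T,y)$ have gap $1$ with the same constant. Hence the condition on the starting point in Theorem \ref{main} cannot be dropped when $\gamma=1$. We do not study the sharpness of the condition $\gamma<p-1$, which is void for $p>2$.
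\end{remark}

\begin{remark}[About the additive case]
For $\sigma=I_d$, Corollary \ref{cor}(i) is \eqref{JMbound} without the logarithm and without the condition $\rho\ge2$. A second truncation, at level $h^{-(1-\alpha)/2}$, is also considered in \cite{JM}. We cover it only for bounded drifts.
\end{remark}

\begin{remark}[About critical kernels]
Let $d\ge2$, $\sigma=I_d$ and $|b(s,z)|\le V:=\kappa/|z|$. For $p<d$, (A2) holds with $\delta$ proportional to $\kappa$, and $M(t,y)\le C/|y|$. In the plane this covers the Biot--Savart and Keller--Segel kernels: given $\gamma<1$, for $\kappa$ small the order is $\gamma/2$ at every $y\ne0$ and from every $x$. For $d\ge3$ and $\kappa$ small, the order is $\frac12$ whenever $x,y\ne0$.
\end{remark}

As in \cite{BJ,JM}, we compare one-step Duhamel formulas. For multiplicative noise these come from the discrete parametrix of Konakov and Mammen \cite{KMa}. We freeze $a$ at its average over a ball whose radius shrinks with the remaining time, so that a Sobolev diffusion matrix produces the same kernel as a singular drift. (See \cite{DKL} for heat kernel bounds under mean oscillation conditions.) In the critical case, the Gronwall argument in supremum norm is no longer available. We replace it by the fact that powers of $M$ are supersolutions of the error equation. This rests on arguments of Hedberg \cite{He} and of Coifman and Rochberg \cite{CR}. Maximal function arguments of this kind also underlie the $L^p$ theory of Morrey drifts in \cite{KrA,Ki}.

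Section \ref{secmain} derives Theorem \ref{main} and Corollary \ref{cor} from two propositions, which are proved in Sections \ref{secscheme} and \ref{secdiff}. Section \ref{seclower} contains the lower bounds. Two technical lemmas are proved in the Appendix.

Throughout, $K$ denotes constants that only depend on $d,p,\gamma,c,\lambda,\Lambda,B$, and $C$ denotes constants as in Theorem \ref{main}. We always write $\zeta=(s,z)$, $\xi=(t,y)$ and $\xi_0=(0,x)$.

\section{Proof of the upper bounds for the error}\label{secmain}

We work under the assumptions of Theorem \ref{main}. The number $\delta_0$ is chosen in \eqref{choice} and \eqref{dual}.

\subsection{Key results on the two densities}

Let $\cN(A,\cdot)$ be the centered Gaussian density with covariance $A$. The symbol $\nabla$ acts on its second argument. Put $a_r(s,y)=\fint_{\mathbb B(y,r)}a(s,w)\,dw$. For a target point $\xi$ and $s<t$, set
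\[
\bar a(s)=a_{\sqrt{t-s}}(s,y),\qquad A_s=A_s(\xi)=\int_s^t\bar a(u)\,du,\qquad \cD=b(\zeta)\cdot\nabla+\tfrac12(a(\zeta)-\bar a(s)):\nabla^2,
\]
\[
Z(\xi)=\cN(A_0,x-y),\qquad H(\zeta,\xi)=\cD\cN(A_s,z-y).
\]
With $F\otimes H(\xi)=\int_0^t\int_{\R^d}F(\zeta)H(\zeta,\xi)\,dz\,ds$, we define
\begin{equation}\label{series}
\Gamma=Z+Z\otimes H+(Z\otimes H)\otimes H+\cdots .
\end{equation}

Let $c_0=(\Lambda+c)/2$. All kernels will be compared with
\[
\kk(\zeta;v,y)=\big(V(\zeta)+Nv^{\frac{\gamma-1}2}\big)v^{-\frac12}g_{c_0}(v,y-z).
\]
To treat continuous and discrete times together, let
\[
D(s,t)=\{(u,v):\ s/2\le u\le s,\ v\ge(t-s)/2,\ u+v\le t\}.
\]
On this set, $g_c(u+v,\cdot)\le2^{d/2}g_c(t,\cdot)$. For $\ell\in(0,\infty]$ and $F\ge0$, put
\[
J_\ell F(\xi)=\int_0^t\!\!\int_{\R^d}F(\zeta)\sup_{(u,v)\in D(s,t)}\Big\{\Big(1\wedge\frac{\ell^2}v\Big)\frac{g_c(u,z-x)\,\kk(\zeta;v,y)}{g_c(u+v,y-x)}\Big\}\,dz\,ds .
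\]
Finally, with $\varepsilon=\frac12\min(\gamma^2,p-1-\gamma)$, define the weights
\[
\Psi_0(\xi)=(1+\sqrt t\,M(\xi))^{\varepsilon},\qquad \Psi_1(\xi)=t^{-\frac\gamma2}(1+\sqrt t\,M(\xi))^{\gamma+\varepsilon},
\]
and set $\tG(\zeta)=\Gamma^h(\tau_s,z)$ and $f(\zeta)=\tG(\zeta)/g_c(\tau_s,z-x)$ for $s\ge h$. For $s<h$ we set $\tG=f=0$.

\begin{prop}[Expansion of the density of the scheme]\label{propscheme}
Let $t'\in\{t,\tau_t\}$ with $t'>0$. There are a number $Z^h$ and a function $H^h(\zeta)$, both depending on $(t,t',y)$, such that $H^h(\zeta)=0$ for $\tau_s\ge t'$ and
\begin{equation}\label{duh}
\Gamma^h(t',y)=Z^h+\int_h^T\!\!\int_{\R^d}\tG(\zeta)H^h(\zeta)\,dz\,ds .
\end{equation}
They satisfy
\begin{align}
|H^h(\zeta)|&\le K\Big(1\wedge\frac{t'-\tau_s}h\Big)\kk(\zeta;t'-\tau_s,y)&&\text{if }h\le\tau_s<t',\label{Hh}\\
|H^h(\zeta)-H(\zeta,\xi)|&\le K\Big(\frac h{t-\tau_s}+h^{\frac\gamma2}V(\zeta)^\gamma\Big)\kk(\zeta;t-\tau_s,y)&&\text{if }h\le s<\tau_t-h,\label{Hdiff}
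\end{align}
\begin{equation}\label{Zdiff}
0\le Z^h\le Cg_c(t',y-x),\qquad |Z^h-Z(\xi)|\le C\Big(1\wedge\frac ht\Big)g_c(t,y-x).
\end{equation}
If $a$ is constant and $t'=t$, the factor $1\wedge\frac ht$ may be replaced by $\sqrt h$. Moreover,
\begin{equation}\label{fbound}
f\le C\Psi_0\qquad\text{and}\qquad f\le C+CJ_\infty\Psi_0 .
\end{equation}
\end{prop}

Call a weak solution of \eqref{sde} \emph{admissible} if $X_s$ has a density for almost every $s$ and $\E\int_0^TM(s,X_s)^{1+\gamma/2}ds<\infty$.

\begin{prop}[The density of the diffusion]\label{propdiff}
{\rm(i)} One has $Z(\xi)\le Kg_c(t,y-x)$ and $|H(\zeta,\xi)|\le K\kk(\zeta;t-s,y)$. Wherever $J_\infty\Psi_0<\infty$, in particular wherever $M<\infty$, the series \eqref{series} converges absolutely and
\[
\Gamma=Z+\Gamma\otimes H,\qquad |\Gamma(\xi)|\le C\min\big(\Psi_0(\xi),1+J_\infty\Psi_0(\xi)\big)\,g_c(t,y-x).
\]
There is $\ell\ge1/C$ such that $G(\xi)=e^{t/\ell^2}g_c(t,y-x)$ satisfies
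\begin{equation}\label{contract}
(G\Psi_i)\otimes|H|\le\tfrac12G\Psi_i,\qquad i=0,1.
\end{equation}
{\rm(ii)} An admissible solution exists. For any admissible solution, $X^h_{\tau_t}$ converges in law to $X_t$ for every $t$, and $\Gamma(t,\cdot)$ is the density of $X_t$ for almost every $t$.
\end{prop}

Only part (i) is used to prove Theorem \ref{main}. By (ii), $\Gamma(t,\cdot)$ is the density of $X_t$ at each time $t$ for which that theorem gives convergence in $L^1(\R^d)$. This includes all $t$ in case (c), and all $t$ when $V$ does not depend on time. In the setting of \cite{JM}, the solution of \cite{KR} is admissible, by \eqref{integ} below and the Gaussian upper bound of \cite{JM}.

\subsection{Two technical lemmas}

Let $M_r(\xi)=\sup_{r'\ge r}[V]_{r',\xi}$ and $\hM_r=M_r+Nr^{\gamma-1}$. By Lebesgue's differentiation theorem, $V\le M$ almost everywhere. Covering large cylinders by cylinders of radius $r_0$, and comparing cylinders with different centers, we get
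\begin{equation}\label{Mr}
M_r\le M\wedge\frac{K\delta}{r\wedge r_0},\qquad M_r(\zeta)\le KM_r(\xi)\quad\text{if }\|\zeta-\xi\|\le r .
\end{equation}
If $\xi$ has gap $\beta$, then $M_r(\xi)\le Cr^{\beta-1}$ for $r\le\sqrt T$.

\begin{lem}[Gaussian convolutions]\label{lemconv}
For $\beta\in\R$ and $0\le m<p-1$,
\[
J_\ell(s^{-\frac\beta2}M^m)(\xi)\le Kt^{-\frac\beta2}\int_0^{\ell\wedge\sqrt t}(\hM_rM_r^m)(\xi)\,dr+\frac K{\sqrt t}\Big(1\wedge\frac{\ell^2}t\Big)\int_0^{\sqrt t}r^{1-\beta}(\hM_rM_r^m)(\xi_0)\,dr .
\]
This remains true for any $c_0\in(\Lambda,c)$ in the definition of $\kk$. Here $K$ also depends on $\beta,m,c_0$.
\end{lem}

Write $\Psi_i=t^{-\beta/2}(1+\sqrt tM)^\theta$, where $(\beta,\theta)$ is $(0,\varepsilon)$ for $i=0$ and $(\gamma,\gamma+\varepsilon)$ for $i=1$. Since $\theta<p-1$, the lemma gives
\begin{equation}\label{JPsi}
J_\ell\Psi_i(\xi)\le Kt^{-\frac\beta2}\int_0^{\ell\wedge\sqrt t}\hM_r(\xi)(1+\sqrt tM_r(\xi))^\theta dr+K\Big(1\wedge\frac{\ell^2}t\Big)S_i(t),
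\end{equation}
where $S_i(t)=t^{-1/2}\int_0^{\sqrt t}r^{1-\beta}\hM_r(\xi_0)(1+rM_r(\xi_0))^\theta dr$.

\begin{lem}[The weights are supersolutions]\label{lemsuper}
Let $\gamma_1=\gamma$ if $\gamma<1$ and $\gamma_1=\gamma_0$ if $\gamma=1$. For $i=0,1$ and $\ell\le1\wedge r_0^2$,
\[
S_i(t)\le Ct^{-\frac\beta2},\qquad J_\ell\Psi_i\le\big(K\delta^{\frac1p}+C\ell^{\frac{\gamma_1}2}\big)\Psi_i,\qquad J_\infty\Psi_i\le C\Psi_i .
\]
\end{lem}

\subsection{Derivation of the error bounds}

Let $\cE=\tG-\Gamma$. Where $J_\infty\Psi_0(\xi)<\infty$, subtracting the two expansions gives
\begin{equation}\label{decomp}
\Gamma^h(t',y)-\Gamma(t,y)=\Delta^1+\Delta^2+\Delta^3+\Delta^4,
\end{equation}
with
\begin{align*}
\Delta^1&=Z^h-Z(\xi),&\Delta^2&=\int_0^t\!\!\int_{\R^d}\tG(\zeta)\big(\I_{\{s<\tau_t\}}H^h(\zeta)-H(\zeta,\xi)\big)dz\,ds,\\
\Delta^4&=\cE\otimes H(\xi),&\Delta^3&=\int_{\tau_t}^T\!\int_{\R^d}\tG(\zeta)H^h(\zeta)\,dz\,ds .
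\end{align*}
The term $\Delta^3$ comes from an incomplete last step, and vanishes when $t'=\tau_t$.

In $\Delta^2$ we use \eqref{Hdiff} for $s<\tau_t-h$. For $s\ge\tau_t-h$ we bound the two kernels separately, by $K\kk(\zeta;v,y)$ with $v=t'-\tau_s$ or $v=t-s$. In both cases $v\le2h$, so that $1\wedge\frac hv\ge\frac12$. All the pairs $(\tau_s,v)$ involved belong to $D(s,t)$. Hence
\begin{equation}\label{D2}
|\Delta^2|\le K\big(J_{\sqrt h}f(\xi)+h^{\frac\gamma2}J_\infty(M^\gamma f)(\xi)\big)\,g_c(t,y-x).
\end{equation}
By \eqref{Mr}, $\hM_r\le Cr^{\gamma-1}(1+M)^\gamma$ for $r\le\sqrt T$. Also $(1+M)^\gamma\Psi_0\le C\Psi_1$. Therefore
\begin{equation}\label{small}
\int_0^{\ell\wedge\sqrt t}\hM_r(\xi)(1+\sqrt tM_r(\xi))^\varepsilon dr\le C\ell^\gamma\,\Psi_1(\xi),\qquad\ell>0 .
\end{equation}

\paragraph{Proof of (a).}
Take $t'=\tau_t$ and work on the set $\{M<\infty\}$, which has full measure. By \eqref{JPsi}, \eqref{small} and Lemma \ref{lemsuper},
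\[
J_{\sqrt h}\Psi_0\le Ch^{\frac\gamma2}\Psi_1+C\Big(1\wedge\frac ht\Big)\le Ch^{\frac\gamma2}\Psi_1,\qquad J_\infty(M^\gamma\Psi_0)\le J_\infty\Psi_1\le C\Psi_1 .
\]
With \eqref{Zdiff}, \eqref{fbound} and \eqref{D2}, the decomposition \eqref{decomp} yields, for $t\ge h$,
\[
|\cE|\le Ch^{\frac\gamma2}G\Psi_1+|\cE|\otimes|H| .
\]
This also holds for $t<h$, where $\cE=-Z+\cE\otimes H$. We know that $|\cE|\le CG\Psi_0$. Iterating $k$ times and using \eqref{contract}, we get $|\cE|\le2Ch^{\gamma/2}G\Psi_1+C2^{-k}G\Psi_0$. Letting $k\to\infty$,
\begin{equation}\label{global}
|\cE(\xi)|\le Ch^{\frac\gamma2}\,\Psi_1(\xi)\,g_c(t,y-x).
\end{equation}
Since $\gamma+\varepsilon<p-1$, this proves (a).

\paragraph{Proof of (b).}
Let $\xi$ have gap $\gamma$. Then $\hM_r(\xi)(1+\sqrt TM_r(\xi))^{\gamma+\varepsilon}\le Cr^{-(1-\gamma)(1+\gamma+\varepsilon)}$ on $(0,\sqrt T]$. This is integrable, because $(1-\gamma)(1+\gamma+\varepsilon)\le1-\gamma^2+\varepsilon<1$. Thus Lemmas \ref{lemconv} and \ref{lemsuper} give
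\begin{equation}\label{atxi}
J_\infty\Psi_0(\xi)\le C,\qquad J_\infty\Psi_1(\xi)\le Ct^{-\frac\gamma2},\qquad J_{\sqrt h}1(\xi)\le C(h/t)^{\frac\gamma2}.
\end{equation}
In particular \eqref{decomp} holds at $\xi$, with $t'=\tau_t$. By \eqref{Zdiff}, \eqref{global} and \eqref{atxi}, the terms $\Delta^1$ and $\Delta^4$ have the required size. So does the second term in \eqref{D2}, since $M^\gamma f\le C\Psi_1$.

For $J_{\sqrt h}f(\xi)$, the bound $f\le C\Psi_0$ would lose a small power of $h$, so we improve it near $\xi$. By \eqref{fbound} and \eqref{JPsi},
\[
f(\zeta)\le C+C\int_0^{\sqrt s}\hM_r(\zeta)(1+\sqrt sM_r(\zeta))^\varepsilon dr .
\]
For $r\ge\|\zeta-\xi\|$ we have $M_r(\zeta)\le KM_r(\xi)$, so these scales contribute at most $C$. The other scales are controlled by \eqref{small}. Hence
\[
f(\zeta)\le C+C\|\zeta-\xi\|^\gamma\,\Psi_1(\zeta).
\]
For $(u,v)\in D(s,t)$ we have $\|\zeta-\xi\|\le\sqrt{2v}+|y-z|$, and so
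\[
\|\zeta-\xi\|^\gamma\Big(1\wedge\frac hv\Big)\le Kh^{\frac\gamma2}\Big(1+\frac{|y-z|}{\sqrt v}\Big).
\]
The last factor is absorbed by replacing $c_0$ with $(c_0+c)/2$ in $\kk$. The corresponding operator $J'_\infty$ still satisfies Lemma \ref{lemconv}, hence \eqref{atxi}. We conclude that
\[
J_{\sqrt h}f(\xi)\le CJ_{\sqrt h}1(\xi)+Ch^{\frac\gamma2}J'_\infty\Psi_1(\xi)\le C(h/t)^{\frac\gamma2}.
\]

\paragraph{Proof of (c).}
Now $\hM_r\le\widehat Lr^{\gamma-1}$ everywhere for $r\le\sqrt T$, with $\widehat L\le C$. Lemma \ref{lemconv} gives
\begin{equation}\label{unif}
J_{\sqrt h}1\le C\widehat Lh^{\frac\gamma2},\qquad J_\infty(M^\gamma)\le C\widehat L^{1+\gamma},\qquad J_\infty(s^{-\frac\gamma2})\le C\widehat L .
\end{equation}
By \eqref{atxi}, $J_\infty\Psi_0$ is bounded. Hence $f\le C$ and $|\Gamma(\zeta)|\le Cg_c(s,z-x)$. With (b), we get $|\cE(\zeta)|\le C(h/s)^{\gamma/2}g_c(s,z-x)$ for all $\zeta$. For both choices of $t'$, it follows that
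\begin{equation}\label{D24}
|\Delta^2|+|\Delta^4|\le C\widehat L\,h^{\frac\gamma2}g_c(t,y-x).
\end{equation}
Take $t'=t$. The term $\Delta^1$ is bounded in Proposition \ref{propscheme}. The term $\Delta^3$ vanishes unless $\tau_t\ge h$ and $v:=t-\tau_t>0$. In that case, by \eqref{Hh} and \eqref{bridge},
\[
|\Delta^3|\le Cg_c(t,y-x)\frac{\sqrt v}h\int_{\tau_t}^{\tau_t+h}\!\!\int_{\R^d}\big(V(\zeta)+Nv^{\frac{\gamma-1}2}\big)g_{\bar c}(v,y-z)\,dz\,ds .
\]
Cover the time interval by at most $2h/v$ intervals of length $v$. By \eqref{avg} and \eqref{tail} with $r=\sqrt v$, each of them contributes at most $Kv\sup\hM_{\sqrt v}\le Cv^{(1+\gamma)/2}$ to the integral. Thus $|\Delta^3|\le Cv^{\gamma/2}g_c(t,y-x)$, and Theorem \ref{main} is proved.\qed

\paragraph{Proof of Corollary \ref{cor}.}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator in space. Poincar\'e's inequality, summed over dyadic balls, gives
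\[
\fint_{\mathbb B(z,r)}|a(s,w)-a(s,z)|\,dw\le Kr\,\mathcal M|\nabla a(s,\cdot)|(z)\qquad\text{for all }r>0,
\]
for $(s,z)$ outside a null set. So (A1) holds with $N=0$ and $V=|b|+K\mathcal M|\nabla a|$, where we set $V=\infty$ on the null set and $V=0$ for $s\notin[0,T]$. Since $\rho>1$, $V\in L^q-L^\rho$. With $p=\rho\wedge q\wedge3$, H\"older's inequality gives
\begin{equation}\label{holder}
[V]_{r,\xi}\le Kr^{\alpha-1}\|V\I_{Q_r(\xi)}\|_{L^q-L^\rho},\qquad [V]_{r,\xi}\le Kr^{-\frac d\rho}\Big(\fint_{t-r^2}^{t+r^2}\|V(s,\cdot)\|_{L^\rho}^p\,ds\Big)^{\frac1p}.
\end{equation}
By the first bound, $\sup_\xi r[V]_{r,\xi}\to0$ as $r\to0$. This is clear if $\alpha>0$. If $\alpha=0$ and $q<\infty$, it follows from the absolute continuity of the time integral. If $\rho=d$, it follows from the compactness in $L^d$ of $\{V(s,\cdot):s\in[0,T]\}$. Hence (A2) holds with $\delta$ as small as we wish.

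For (i), all points have gap $\alpha$ with the same constant. Moreover $\alpha<p-1$, because $q>2$ and $\alpha\le1-\frac1\rho<\rho-1$. For (ii), the average in \eqref{holder} is bounded in $r$ for almost every $t$. For such $t$, all the points $(t,y)$ have gap $1-\frac d\rho<1\wedge(p-1)$ with the same constant, and (b) applies. Part (iii) follows from (a), since $q\ge2$. For its last assertion, note that $M(0,x)<\infty$ for almost every $x$ when the coefficients do not depend on time.\qed

\section{Density estimates for the scheme}\label{secscheme}

This section proves Proposition \ref{propscheme}. We use three elementary facts. First, the derivative of $\cN(A,w)$ with respect to $A$ in the direction $A'$ is $\frac12A':\nabla^2\cN(A,w)$. Second, if $\frac\lambda2vI_d\le A\le\Lambda vI_d$, $|w'|\le B\sqrt v$ and $0\le k\le6$, then, because $c_0>\Lambda$,
\begin{equation}\label{gauss}
\Big(1+\frac{|w|}{\sqrt v}\Big)^{d+1}|\nabla^k\cN(A,w+w')|\le Kv^{-\frac k2}g_{c_0}(v,w).
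\end{equation}
Third, since $\mathbb B(y,r)\subset\mathbb B(z,r+|y-z|)$, (A1) implies
\begin{equation}\label{osc}
|a(\zeta)-a_r(s,y)|\le\Big(1+\frac{|y-z|}r\Big)^{d+1}\big(rV(\zeta)+Nr^\gamma\big).
\end{equation}
The bounds on $Z$ and $H$ in Proposition \ref{propdiff}(i) follow at once.

\subsection{The expansion}

Let $h_j=(t_{j+1}\wedge t'-t_j)^+$ and $j_*=\lceil t'/h\rceil$. For $s<t_{j_*}$, put $\bar a^h(s)=\bar a(s)$ if $s<\tau_t-h$, and $\bar a^h(s)=a_{\sqrt{t'-\tau_s}}(s,y)$ otherwise. In both cases the radius $r$ of the averaging ball satisfies $\frac12\le r^2/(t'-\tau_s)\le2$. We randomize the frozen covariance in the same way as the scheme:
\[
A^h_j=\sum_{j\le i<j_*}h_i\,\bar a^h(U_i).
\]
Let $\phi_j=\E\,\cN(A^h_j,X^h_{t_j}-y)$ for $j<j_*$, and $\phi_{j_*}=\Gamma^h(t',y)$. Conditioning on $X^h_{t_j}$ and on the $U_i$, Gaussian convolution gives, for $j<j_*$,
\[
\phi_{j+1}=\E\,\cN\big(A^h_{j+1}+h_ja(U_j,X^h_{t_j}),\,X^h_{t_j}+h_jb_h(U_j,X^h_{t_j})-y\big).
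\]
The variables $X^h_{t_j}$, $U_j$ and $A^h_{j+1}$ are independent. We interpolate linearly between the arguments of $\cN$ in $\phi_j$ and in $\phi_{j+1}$, and sum over $1\le j<j_*$. This gives \eqref{duh} with $Z^h=\phi_1$ and, for $s\in[t_j,t_{j+1})$,
\begin{equation}\label{Hformula}
H^h(\zeta)=\frac{h_j}h\int_0^1\E\big[\cD^h\cN\big(A^\vartheta,z+\vartheta h_jb_h(\zeta)-y\big)\big]d\vartheta,
\end{equation}
where
\[
\cD^h=b_h(\zeta)\cdot\nabla+\tfrac12(a(\zeta)-\bar a^h(s)):\nabla^2,\qquad A^\vartheta=A^h_{j+1}+h_j\big(\vartheta a(\zeta)+(1-\vartheta)\bar a^h(s)\big).
\]
With $v=t'-t_j$, we have $h_j=h\wedge v$, $\lambda vI_d\le A^\vartheta\le\Lambda vI_d$ and $h_j|b_h|\le B\sqrt v$. So \eqref{Hh} follows from \eqref{gauss} and \eqref{osc}.

\subsection{Comparison with the continuous kernel}

By \eqref{taming},
\[
|b-b_h|\le V\min(2,B\sqrt hV)\le Kh^{\frac\gamma2}V^{1+\gamma},\qquad \frac{h_j|b_h|}{\sqrt v}\le\min(B,\sqrt hV)\le Kh^{\frac\gamma2}V^\gamma .
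\]
Hence, if in \eqref{Hformula} we delete the shift $\vartheta h_jb_h$ and replace $b_h$ by $b$ in $\cD^h$, the change is at most
\begin{equation}\label{shift}
Kh^{\frac\gamma2}V(\zeta)^\gamma\,\kk(\zeta;t'-\tau_s,y).
\end{equation}

Now let $s<\tau_t-h$ and $\bar v=t-\tau_s\ge2h$. Then $\bar a^h(s)=\bar a(s)$, and both $t'-\tau_s$ and $t-s$ lie in $[\bar v/2,\bar v]$. It remains to compare $\E F(A^\vartheta)$ with $F(A_s)=H(\zeta,\xi)$, where $F(A)=\cD\cN(A,z-y)$.

Both $\E A^\vartheta$ and $A_s$ differ from $\int_{t_{j+1}}^{\tau_t-h}\bar a(u)\,du$ by at most $Kh$. The random part of $A^\vartheta$ is a sum of at most $\bar v/h$ independent terms bounded by $Kh$. Thus
\[
|\E A^\vartheta-A_s|\le Kh,\qquad \E|A^\vartheta-A_s|^2\le Kh\bar v .
\]
On the segment between $A^\vartheta$ and $A_s$, the derivative of order $k\in\{1,2\}$ of $F$ is bounded by $K\bar v^{-k}\kk(\zeta;\bar v,y)$, by \eqref{gauss} and \eqref{osc}. Taylor's formula at the deterministic point $A_s$ gives
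\[
|\E F(A^\vartheta)-F(A_s)|\le K\frac h{\bar v}\,\kk(\zeta;\bar v,y),
\]
and \eqref{Hdiff} follows.

In $Z^h=\phi_1$, the shift is at most $Bh_0\le B\sqrt T\sqrt{t'}$. So \eqref{gauss}, with $C$ in place of $K$, gives the first bound in \eqref{Zdiff}, and hence the second one when $t<2h$. Deleting the shift changes $Z^h$ by at most $Ch_0t^{-1/2}g_c(t,y-x)$, and $h_0t^{-1/2}\le\sqrt h\wedge(\sqrt Th/t)$. If $a$ is constant and $t'=t$, what remains equals $Z(\xi)$. In general, for $t\ge2h$, the above Taylor argument with $j=0$ and $F(A)=\cN(A,x-y)$ shows that it differs from $Z(\xi)$ by at most $K\frac htg_c(t,y-x)$.

\subsection{The weighted Gaussian bound}

Let $K_0$ be a constant valid both in \eqref{Hh} and in the bound on $H$. By Lemma \ref{lemsuper}, we can choose $\delta_0$, depending only on the parameters of $K$, and then $\ell\ge1/C$, such that
\begin{equation}\label{choice}
K_0J_\ell\Psi_i\le\tfrac12\Psi_i,\qquad i=0,1.
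\end{equation}
Let $t\ge h$ and $t'=\tau_t$. By \eqref{duh}, \eqref{Hh} and \eqref{Zdiff},
\[
f(\xi)\le C_0+K_0\int_h^{\tau_t}\!\!\int_{\R^d}f(\zeta)\,\frac{g_c(\tau_s,z-x)\,\kk(\zeta;\tau_t-\tau_s,y)}{g_c(\tau_t,y-x)}\,dz\,ds,
\]
and $(\tau_s,\tau_t-\tau_s)\in D(s,t)$ in this integral. Suppose that $f(\zeta)\le2C_0e^{\tau_s/\ell^2}\Psi_0(\zeta)$ for $s<\tau_t$. Since $e^{-v/\ell^2}\le1\wedge\frac{\ell^2}v$ and $\Psi_0\ge1$, we get
\[
f(\xi)\le C_0+2C_0e^{\tau_t/\ell^2}K_0J_\ell\Psi_0(\xi)\le2C_0e^{\tau_t/\ell^2}\Psi_0(\xi).
\]
By induction on the time-steps, $f\le C\Psi_0$. Inserting this in the integral inequality gives the second bound in \eqref{fbound}.\qed

\section{Density estimates for the limit equation}\label{secdiff}

This section proves Proposition \ref{propdiff}.

\subsection{Convergence of the series}

Since $(s,t-s)\in D(s,t)$, \eqref{choice} implies \eqref{contract}. As $Z\le KG\Psi_0$, the series \eqref{series} with $|H|$ in place of $H$ has a sum $\Sigma\le2KG\Psi_0$. By monotone convergence,
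\[
\Sigma=Z+\Sigma\otimes|H|\le C(1+J_\infty\Psi_0)\,g_c(t,y-x).
\]
Part (i) follows from Fubini's theorem.

\subsection{Existence of an admissible solution}

Let $m=1+\gamma/2$ and $\mu(d\zeta)=\Psi_0(\zeta)g_c(s,z-x)\,dz\,ds$ on $(0,T]\times\R^d$. Since $m<2$ and $m+\varepsilon<p$, the estimates \eqref{start}, \eqref{avg} and \eqref{Mr} give
\begin{equation}\label{integ}
\int(1+M)^m\,d\mu\le C\int_0^{\sqrt{2T}}r^{1-m}dr<\infty .
\end{equation}
By \eqref{fbound}, $\tG\,d\zeta\le C\mu$. Hence $\E\int_0^T|b_h(U_{\lfloor s/h\rfloor},X^h_{\tau_s})|^mds\le C$. As $m>1$ and $\sigma$ is bounded, the laws of $X^h$ are tight in $C([0,T],\R^d)$. Let $X$ be a limit point. By \eqref{global} and dominated convergence, $\tG\to\Gamma$ in $L^1((0,T]\times\R^d)$. Therefore $\mathbb P(X_s\in dz)\,ds=\Gamma(\zeta)\,d\zeta\le C\mu$, and $X$ has the two properties required for admissibility.

We check that $X$ solves the martingale problem. Let $\varphi\in C_c^\infty(\R^d)$ and $\mathcal A\varphi=b\cdot\nabla\varphi+\frac12a:\nabla^2\varphi$. Let $0\le u'<u<t\le T$, and let $\Theta$ be a bounded continuous functional of the path up to time $u'$. We claim that
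\begin{equation}\label{mart}
\E\Big[\Big(\varphi(X^h_{\tau_t})-\varphi(X^h_{\tau_u})-\int_{\tau_u}^{\tau_t}\mathcal A\varphi(s,X^h_{\tau_s})\,ds\Big)\Theta(X^h)\Big]\longrightarrow0 .
\end{equation}
Indeed, apply It\^o's formula to $\varphi(X^h_s)$. Every $L^k(\Omega)$ norm of $X^h_s-X^h_{\tau_s}$, $k<\infty$, is $O(\sqrt h)$. So, by H\"older's inequality, evaluating the derivatives of $\varphi$ at $X^h_{\tau_s}$ costs $O(\sqrt h)$. By independence, $U_{\lfloor s/h\rfloor}$ may then be replaced by $s$. Finally $|b-b_h|\le Kh^{\gamma/4}V^m$ for $s\ge h$, and \eqref{integ} gives \eqref{mart}.

The function $\mathcal A\varphi$ can be approximated in $L^1(\mu)$ by bounded continuous functions, and $C\mu$ dominates both $\tG\,d\zeta$ and $\Gamma\,d\zeta$. We can thus pass to the limit in \eqref{mart}. So $X$ solves the martingale problem, and is a weak solution of \eqref{sde}.

\subsection{Identification of the marginals}

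Let $X$ be any admissible solution, and write $\mathbb P(X_s\in dz)\,ds=\pi(\zeta)\,d\zeta$. For $0<\eta<t$, It\^o's formula applied to $s\mapsto\cN(A_s,X_s-y)$ gives
\begin{equation}\label{ito}
\E\,\cN(A_{t-\eta}(\xi),X_{t-\eta}-y)=Z(\xi)+\int_0^{t-\eta}\!\!\int_{\R^d}\pi(\zeta)H(\zeta,\xi)\,dz\,ds .
\end{equation}
Integrate against $\varphi\in C_c((0,T)\times\R^d)$. The left-hand side becomes $\int\pi\varphi_\eta\,d\zeta$, where
\[
\varphi_\eta(\zeta)=\int_{\R^d}\cN\big(\eta^{-1}A_s(s+\eta,z+\sqrt\eta w),w\big)\,\varphi(s+\eta,z+\sqrt\eta w)\,dw .
\]
For fixed $w$, the covariance in this formula is an average of translates of $a$ by vectors that tend to $0$. So it converges to $a$ in $L^1_{\rm loc}$, and $\varphi_\eta\to\varphi$ boundedly and locally in measure. On the right-hand side of \eqref{ito}, $\int|H(\zeta,\xi)|\,d\xi\le C(1+V(\zeta))$ is integrable against $\pi$. Hence $\pi=Z+\pi\otimes H$ almost everywhere, and $|\pi-\Gamma|\le|\pi-\Gamma|\otimes|H|$.

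Let $\Phi(\xi)=e^{-t/l^2}(1+M(\xi))^m$ with $l\le r_0$. By \eqref{end}, \eqref{avg} and \eqref{hedberg}, for almost every $\zeta$,
\begin{equation}\label{dual}
\begin{split}
\int_s^T\!\!\int_{\R^d}|H(\zeta,\xi)|\,\Phi(\xi)\,dy\,dt&\le Ke^{-s/l^2}\int_0^l\big(M(\zeta)+Nr^{\gamma-1}\big)(1+M_r(\zeta))^m\,dr\\
&\le K(l+\delta+Nl^\gamma)\,\Phi(\zeta).
\end{split}
\end{equation}
Decreasing $\delta_0$ and taking $l$ small, the last factor is at most $\frac12$. Then $\int|\pi-\Gamma|\Phi\le\frac12\int|\pi-\Gamma|\Phi$. This integral is finite by admissibility and \eqref{integ}, so $\pi=\Gamma$ almost everywhere.

By continuity of the paths, all admissible solutions have the same marginal at every time. Since every limit point of $X^h$ is admissible, $X^h_{\tau_t}$ converges in law to $X_t$.\qed

\section{Proof of the lower bounds}\label{seclower}

\subsection{A point singularity}

We prove Theorem \ref{lower}(i). Let $\beta=\gamma+\nu\le1$, $V=\kappa|T-s|^{-\nu/2}|z|^{\beta-1}$ and $N=0$. For $p>1+\gamma$ close to $1+\gamma$, we have $p\nu<2$ and $p(1-\beta)<1$. Hence $M_r\le C\kappa r^{\gamma-1}$ everywhere. For small $\kappa$, Theorem \ref{main} applies with constants independent of $\kappa$, which gives the upper bound. Moreover \eqref{unif} and \eqref{D24} hold with $\widehat L=C\kappa$.

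Take $t'=\tau_t$, and put $\tilde g(\zeta)=\I_{\{s\ge h\}}g_1(\tau_s,z)$. Here $Z=g_1$ and $Z^h=\tilde g(\xi)$. By \eqref{duh}, \eqref{unif} and \eqref{D24},
\[
|\tG-\tilde g|(\zeta)\le C\kappa\,g_c(\tau_s,z)\quad(s\ge h),\qquad |\cE-(\tilde g-g_1)|(\zeta)\le C\kappa h^{\frac\gamma2}g_c(s,z).
\]
So replacing $\tG$ by $\tilde g$ in $\Delta^2$, and $\cE$ by $\tilde g-g_1$ in $\Delta^4$, costs at most $C\kappa^2h^{\gamma/2}g_c(t,y)$. The two terms $\tilde g\otimes H$ then cancel. By \eqref{shift} and \eqref{unif}, replacing $H^h(\zeta)$ by $b(\zeta)\cdot\nabla g_1(t'-\tau_s,z-y)$ costs at most $C\kappa^{1+\gamma}h^{\gamma/2}g_c(t,y)$.

At $y=0$ the remaining integrals are explicit. With $w=v(t-v)/t$ we have $g_1(t-v,z)g_1(v,z)=g_1(t,0)g_1(w,z)$, so that
\begin{align*}
F_t(v)&:=-\int_{\R^d}g_1(t-v,z)\,|z|^{\beta-2}e^{-|z|^2/(2R)}\,z\cdot\nabla g_1(v,z)\,dz\\
&=g_1(t,0)\,\E|W_1|^\beta\;\frac{w^{\beta/2}}v\Big(1+\frac wR\Big)^{-\frac{d+\beta}2}.
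\end{align*}
Note that $F_t(t)=0$, in agreement with the absence of drift on the first step. For $t=T$ or $\nu=0$, we obtain
\[
-\cE(t,0)=g_1(t,0)-g_1(t',0)+\kappa\int_0^t\frac{F_t(v)}{v^{\nu/2}}\,dv-\kappa\int_0^{t'}\frac{F_{t'}(h\lceil v/h\rceil)}{v^{\nu/2}}\,dv+O\big(\kappa^{1+\gamma}h^{\frac\gamma2}g_1(t,0)\big).
\]
If $t=T$, then $t'=t$. If $\nu=0$, the function $t\mapsto\int_0^tF_t(v)\,dv$ is smooth on $(0,T]$, as the substitution $v=tu$ shows. In both cases we may replace $t$ by $t'$ in the first and third terms, at a cost $O(h)$ for fixed $t$.

Since $|dw/dv|\le1$,
\[
(\ln F_{t'})'(v)\le-\frac1{2v}+\frac{d+1}{2R}\le-\frac1{4v}.
\]
Thus $F_{t'}$ is decreasing, and $F_{t'}(v)\ge2^{1/4}F_{t'}(h)$ for $v\le h/2$. For $t'\ge2h$, it follows that
\[
\int_0^{t'}\frac{F_{t'}(v)-F_{t'}(h\lceil v/h\rceil)}{v^{\nu/2}}\,dv\ge(2^{\frac14}-1)F_{t'}(h)\int_0^{h/2}\frac{dv}{v^{\nu/2}}\ge c_*\,g_1(t,0)\,h^{\frac\gamma2},
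\]
with $c_*>0$ independent of $t,h,\kappa$. For small $\kappa$, this term dominates the remainder.\qed

\subsection{A lacunary drift}

We prove (ii). Let $\omega_j=2^{2^j}$, $\psi_j(z)=j^{-2}\omega_j^{-1}e^{-|z|^2}\sin(\omega_jz_1)$, $\psi=\sum_{j\ge1}\psi_j$ and $b=\nabla\psi$. Write $\Gamma$ and $\Gamma^h$ for the densities at time $T$.

Since $b$ is bounded, $\Gamma$ is continuous and positive \cite{Ar}. The diffusion is reversible with respect to $e^{2\psi(z)}dz$. So $u=e^{-2\psi}\Gamma$ is the value at time $T$ of a solution of $\partial_tu=\frac12\Delta u+b\cdot\nabla u$. By the interior estimates for this equation \cite[Ch.~III--IV]{LSU}, $\nabla u$ is locally $\frac12$-H\"older. In particular $\Gamma$ is locally Lipschitz.

Let $l=\pi/\omega_j$, and let $\mathsf D$ be the forward difference of step $l$ in the first coordinate. The function $\psi_{<j}=\sum_{i<j}\psi_i$ is bounded in $C^1$ uniformly in $j$, and its second derivatives are $O(\omega_{j-1})=O(l^{-1/2})$. Also $\psi-\psi_{<j}-\psi_j=O(l^2)$. On bounded sets, therefore,
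\[
\Gamma=e^{2\psi_{<j}}u+2\Gamma\psi_j+O(l^2),\qquad \mathsf D^2(e^{2\psi_{<j}}u)=O(l^{3/2}).
\]
For fixed $k\ge2$, this gives
\begin{equation}\label{diffk}
\mathsf D^k\Gamma(y)=2(-2)^k\,\Gamma(y)\psi_j(y)+O(l^{3/2}).
\end{equation}

Suppose that (ii) fails. Then there are $\theta>1$ and a bounded set $E$ of positive measure on which $|\Gamma^h-\Gamma|\le Ch^{\theta/2}$ for all $h$. Fix $1<\theta'<\theta\wedge\frac32$, and choose $h=T/n$ with $\sqrt h\asymp l^{\theta'/\theta}$. Since $\Gamma^h$ is the convolution of $g_1(h,\cdot)$ with a probability measure, $|\mathsf D^k\Gamma^h|\le Cl^kh^{-(k+d)/2}$. This is $O(l^{\theta'})$ if $k$ is fixed large enough.

Hence $|\mathsf D^k\Gamma|\le Cl^{\theta'}$ on $E_j=\bigcap_{i=0}^k(E-ile_1)$. By \eqref{diffk}, $|\sin(\omega_jy_1)|\le Cj^2l^{\theta'-1}$ on $E_j$, and this bound tends to $0$. But $|E\setminus E_j|\to0$, while $\int_E\sin^2(\omega_jy_1)\,dy\to|E|/2$. This is a contradiction.\qed

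\subsection{A critical starting point}

We prove (iii). Let $r=\sqrt{s+z^2}$ and $\mathsf L=\mathsf L(r)=\kappa^{-1}+\ln(1+1/r)$, and set
\[
u(s,z)=z\,\mathsf L^2+r\,\mathsf L,\qquad b=-\frac{\partial_su+\frac12\partial_z^2u}{\partial_zu}.
\]
One has $\partial_zu=\mathsf L^2+O(\mathsf L)$, so $\partial_zu\ge\mathsf L^2/2$ once $\kappa$ is fixed small enough. Count $\partial_s$ as two derivatives. The derivatives of $u$ of order $k\ge2$ are $O(\mathsf Lr^{1-k})$. Those of $b$ of order $k\ge0$ are $O(\mathsf L^{-1}r^{-1-k})$.

Thus $|b|\le V:=C\I_{[0,T]}(s)/(r\mathsf L)$, and $V\in L^3-L^3$. Moreover $M(T,\cdot)$ is bounded. The function $\mathsf L(r)$ is decreasing and $r\mathsf L(r)$ is increasing. In particular $b_h=b$ for $s\ge h$ when $h$ is small.

Since $\partial_su+\frac12\partial_z^2u+b\,\partial_zu=0$, It\^o's formula gives
\[
\E u(T,X^h_T)=\E u(h,W_h)+\sum_{j=1}^{n-1}\epsilon_j,\qquad \epsilon_j=\int_{t_j}^{t_{j+1}}\E\big[\big(b(U_j,X^h_{t_j})-b(s,X^h_s)\big)\partial_zu(s,X^h_s)\big]ds .
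\]
Let $\mathsf L_h=\mathsf L(\sqrt h)$. By It\^o's formula in the space variable and the above bounds, replacing $X^h_s$ by $X^h_{t_j}$ changes the last expectation by $O(h\mathsf L_ht_j^{-3/2})$. What remains is of the same size, by the bound on $\partial_sb$. Hence
\[
|\epsilon_j|\le C\sqrt h\,\mathsf L_h\,j^{-3/2}.
\]

As $h\to0$, boundedly and locally uniformly on $\{s\ge1\}$,
\[
\mathsf L_h^{-2}\,\partial_zu(hs,\sqrt hz)\to1,\qquad \sqrt h\,\mathsf L_h\,b(hs,\sqrt hz)\to-\big(\partial_s+\tfrac12\partial_z^2\big)(r-2z\ln r).
\]
The even part in $z$ of the last limit is $-\chi$, where $\chi=\frac12(r^{-1}+sr^{-3})$. Also $h^{-1/2}|X^h_{hs}-W_{hs}|\le Cs/\mathsf L_h$. Odd functions of $z$ have zero mean under centered Gaussian laws. So dominated convergence gives
\[
\lim_{h\to0}\frac{\E u(T,X^h_T)}{\sqrt h\,\mathsf L_h}=\E\sqrt{1+W_1^2}+\int_1^\infty\E\big[\chi(s,W_s)-\chi(s,W_{\lfloor s\rfloor})\big]ds .
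\]
A direct computation gives $|\partial_z^2\chi|\le2s^{-3/2}$. The last integral is thus bounded in absolute value by
\[
\int_1^\infty(s-\lfloor s\rfloor)s^{-3/2}ds\le\frac12\int_1^\infty s^{-3/2}ds=1,
\]
and the limit is positive.

In particular $\E u(T,X^h_T)\to0$. Since $|u(T,y)|\le C(1+|y|)$, Theorem \ref{main}(a) with $\gamma=\frac12$ shows that $\int u(T,y)\Gamma(T,y)\,dy=0$. Therefore $\int u(T,y)(\Gamma^h-\Gamma)(T,y)\,dy\asymp\sqrt h\ln(1/h)$, which implies (iii).\qed

\appendix

\section{Proof of Lemma \ref{lemconv}: Gaussian convolutions}

\emph{Averages of $M$.} For $0\le m<p$ and $r>0$, we claim that
\begin{equation}\label{avg}
\int_{\R^{1+d}}M(\zeta)^m\,P_r(\zeta-\xi)\,d\zeta\le KM_r(\xi)^m,\qquad\text{where }P_r(\zeta)=\frac r{(r+\|\zeta\|)^{d+3}}.
\end{equation}
We follow \cite{CR}. On $Q_R(\xi)$, the function $M^p$ is at most $KM_R(\xi)^p$ plus the parabolic maximal function of $V^p\I_{Q_{2R}(\xi)}$. The maximal operator is of weak type $(1,1)$ and $m/p<1$. So Kolmogorov's inequality gives $\fint_{Q_R(\xi)}M^m\le KM_R(\xi)^m$. Summing over $R=2^kr$, $k\ge0$, with weights $2^{-k}$ proves \eqref{avg}.

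\medskip
\emph{Products of Gaussian densities.} The next inequality is of the type used by Q.~S.~Zhang \cite{ZQ}. There is $\bar c=\bar c(c,c_0)\ge c$ such that
\begin{equation}\label{bridge}
\frac{g_c(u,z-x)\,g_{c_0}(v,y-z)}{g_c(u+v,y-x)}\le
\begin{cases}Kg_{\bar c}(v,y-z)&\text{if }v\le4u,\\ Kg_{\bar c}(u,z-x)&\text{if }u\le2v.\end{cases}
\end{equation}
Indeed, with $\bar z=(vx+uy)/(u+v)$, the left-hand side equals
\[
\Big(\frac c{c_0}\Big)^{\frac d2}g_c\Big(\frac{uv}{u+v},z-\bar z\Big)\exp\Big(-\Big(\frac1{c_0}-\frac1c\Big)\frac{|y-z|^2}{2v}\Big).
\]
If $v\le4u$, then $\frac{uv}{u+v}\ge\frac v5$, which gives the first case. If $u\le2v$, then $\frac u3\le\frac{uv}{u+v}\le u$. Moreover the identity $z-x=\frac{u+v}v(z-\bar z)+\frac uv(y-z)$ implies
\[
\frac{|z-x|^2}u\le18\frac{|z-\bar z|^2}u+4\frac{|y-z|^2}v,
\]
which gives the second case.

\medskip
\emph{Decomposition into scales.} If $|t-s|\le2v$, then
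\begin{equation}\label{tail}
g_{\bar c}(v,y-z)\le Kv\,P_{\sqrt v}(\zeta-\xi).
\end{equation}
For $r\le\sqrt v$ we have $P_r\ge rv^{-1/2}P_{\sqrt v}$ and $r^{\gamma-1}\ge v^{(\gamma-1)/2}$. Consequently
\begin{equation}\label{end}
\big(V(\zeta)+Nv^{\frac{\gamma-1}2}\big)\Big(1\wedge\frac{\ell^2}v\Big)\frac{g_{\bar c}(v,y-z)}{\sqrt v}\le K\int_0^{\ell\wedge\sqrt v}\big(V(\zeta)+Nr^{\gamma-1}\big)P_r(\zeta-\xi)\,dr .
\end{equation}
In the same way,
\begin{equation}\label{start}
g_{\bar c}(s,z-x)\le K\int_{\sqrt s}^{\sqrt{2s}}rP_r(\zeta-\xi_0)\,dr .
\end{equation}

\medskip
\emph{Conclusion.} Let $(u,v)\in D(s,t)$. If $s\ge t/2$, then $v\le t\le4u$. The first case of \eqref{bridge}, followed by \eqref{end}, $V\le M$ and \eqref{avg}, gives the first term of the lemma.

If $s<t/2$, then $v\ge t/4$ and $u\le2v$. By the second case of \eqref{bridge}, the supremum in the definition of $J_\ell$ is at most
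\[
\frac K{\sqrt t}\Big(1\wedge\frac{\ell^2}t\Big)\big(V(\zeta)+Nt^{\frac{\gamma-1}2}\big)g_{\bar c}(s,z-x).
\]
We apply \eqref{start}, in which $r\le\sqrt t$ and $s^{-\beta/2}\le Kr^{-\beta}$, and then \eqref{avg}. This gives the second term.\qed

\section{Proof of Lemma \ref{lemsuper}: the supersolution property}

For $l\le r_0$ and $\theta>0$, \eqref{Mr} gives Hedberg's estimate \cite{He}:
\begin{equation}\label{hedberg}
\int_0^lM_r^{1+\theta}dr\le\int_0^\infty\Big(M\wedge\frac{K\delta}r\Big)^{1+\theta}dr=\Big(1+\frac1\theta\Big)K\delta\,M^\theta .
\end{equation}
By H\"older's inequality, $\int_0^lM_r\,dr\le(K\delta)^{\frac1{1+\theta}}(lM)^{\frac\theta{1+\theta}}$. Take $l=\ell\wedge\sqrt t$, and recall that $\delta\le1$ and $1+\theta<p$. The first term in \eqref{JPsi} is then at most $K(\delta^{1/p}+N\ell^\gamma)\Psi_i(\xi)$.

We turn to the second term, and first suppose that $\beta<1$. By \eqref{Mr}, $rM_r(\xi_0)\le C$ for $r\le\sqrt T$, so $S_i(t)\le Ct^{-\beta/2}$. If $t\ge\ell$, the second term is thus at most $C\ell\,t^{-\beta/2}$. If $t\le\ell\le r_0^2$, then $rM_r(\xi_0)\le K\delta$ for $r\le\sqrt t$, and $S_i(t)\le K(\delta+N\ell^{\gamma/2})t^{-\beta/2}$.

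If $\beta=1$, then $\gamma=1$ and $\xi_0$ has gap $\gamma_0$. So $S_i(t)\le Ct^{(\gamma_0-1)/2}$, and the second term is at most $C\ell^{\gamma_0}t^{-1/2}$.

Since $t^{-\beta/2}\le\Psi_i$, the first two inequalities of the lemma follow. The third one follows from $J_\infty\le(1\vee T\ell^{-2})J_\ell$ with $\ell=1\wedge r_0^2$.\qed

\end{document}
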